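\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
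\newcommand{\cE}{\mathcal E}
\newcommand{\ul}{\underline}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[A sharp form of Lech's conjecture]{Almost Cohen--Macaulay algebras and a sharp form of Lech's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lech's conjecture, recently proved by OpenAI, asserts that $e(R)\le e(S)$ whenever $R\to S$ is a flat local extension of Noetherian local rings. We prove that if the closed fiber is Cohen--Macaulay, for instance if $\dim R=\dim S$, then
\[ e(S)\ge(1+\ecodim S-\ecodim R)\,e(R), \]
where $\ecodim$ is the embedding codimension. This holds in every characteristic, and the constant is optimal for every $R$. In particular, such a fiber is a complete intersection as soon as $e(S)<3e(R)$.

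For an arbitrary flat local extension we deduce the Lech--Hironaka inequality on Hilbert--Samuel functions in all degrees beyond a bound that depends only on $R$ and the dimension of the fiber, and in all degrees when $e(S)<4e(R)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)\to(S,\n)$ be a flat local extension of Noetherian local rings. In the early 1960s Lech \cite{Lec60,Lec64} studied the principle that $R$ should be no more singular than $S$. For the embedding codimension $\ecodim=\edim-\dim$ he proved that $\ecodim R\le\ecodim S$. The corresponding inequality $e(R)\le e(S)$ for Hilbert--Samuel multiplicities became known as Lech's conjecture.

Lech himself treated base rings of dimension at most two, and complete intersection fibers. Ma proved the conjecture for three-dimensional base rings containing a field \cite{Ma17}, and then, by means of lim Ulrich sequences, for standard graded base rings over a perfect field \cite{Ma23}. Meng \cite{Men21} obtained a case in which $S$ is graded. In September 2026 the conjecture was proved in full by OpenAI \cite{OAI26}.

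Our main result shows that the two inequalities are linked: each unit gained in embedding codimension adds at least $e(R)$ to the multiplicity.

\begin{theoremA}[=Theorem \ref{thm:main}]
Let $(R,\m)\to(S,\n)$ be a flat local extension such that $S/\m S$ is Cohen--Macaulay of type $r$. Put $c=\ecodim S-\ecodim R$. Then
\[ e(S)\ge(c+1)\,e(R). \]
Moreover, $e(S)\ge(r+1)e(R)$ if $c\ge1$, and $e(S)\ge(c+2)e(R)$ if $c\ge2$ and $S/\m S$ is Gorenstein.
\end{theoremA}

The hypothesis on the fiber is automatic when $\dim R=\dim S$, which is the case to which Lech's conjecture reduces. It cannot be omitted in general, and each of the three bounds is attained over every $R$ (Remark \ref{rmk:sharp}). When $R$ is regular, the first bound is Abhyankar's inequality $e(S)\ge\ecodim S+1$ for Cohen--Macaulay rings \cite{Abh67}. Theorem A also gives a gap: if the fiber is Cohen--Macaulay but not a complete intersection, then $e(S)\ge3e(R)$.

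This gap lets us go beyond the leading coefficient of the Hilbert--Samuel function. Put $H_R^{(0)}(j)=\ell(\m^j/\m^{j+1})$ and $H_R^{(i+1)}(j)=\sum_{l\le j}H_R^{(i)}(l)$, and let $\delta=\dim S/\m S$. Lech \cite{Lec64} asked whether $H_R^{(\delta+i)}\le H_S^{(i)}$ for some $i$, and Hironaka \cite{Hir70} asked whether
\begin{equation}\label{eq:LH}
H_R^{(\delta+1)}(j)\le H_S^{(1)}(j)\tag{LH}
\end{equation}
for all $j$. For $\delta=0$ this reads $\ell(R/\m^{j+1})\le\ell(S/\n^{j+1})$. Positive answers are known for special classes of fibers, see \cite{Lec64,Her94,Ric02}. The inequality $e(R)\le e(S)$ compares only the leading terms of the two sides, so it does not decide \eqref{eq:LH} even for large $j$.

\begin{theoremB}[=Theorem \ref{thm:hilbert}]
Let $(R,\m)\to(S,\n)$ be any flat local extension. Then \eqref{eq:LH} holds for all $j\ge j_0$, where $j_0$ depends only on $\delta$ and the Hilbert function of $R$. If $e(S)<4e(R)$, then \eqref{eq:LH} holds for all $j$.
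\end{theoremB}

We do not prove \eqref{eq:LH} in the remaining degrees, see Question \ref{q:LH}.

To prove Theorem A, we take a Cohen factorization $R\to T\to\widehat S$ and divide $T$ by a regular sequence $\ul f$ that accounts for all the linear equations of $\widehat S$. The resolution of $\widehat S$ over $T/(\ul f)$ then has length exactly $c$, and its first matrix has entries of order at least two. The next theorem turns information of this kind into a bound on the multiplicity.

\begin{theoremC}[=Theorem \ref{thm:core}]
Let $(T,\ft)$ be a complete local ring with algebraically closed residue field of characteristic $p>0$. Let $S=T/J$, and suppose that $T_\fq$ is regular for every minimal prime $\fq$ of $J$. Let $\ul f$ be a regular sequence in $J$, and suppose that $S$ has a finite free resolution $F$ over $T/(\ul f)$ of length $c=\dim T/(\ul f)-\dim S\ge1$. Let $0=a_0<\dots<a_c$ be integers such that $F_i\to F_{i-1}$ has entries in $\ft^{a_i-a_{i-1}}$. Then, for $0\le m\le c$,
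\[ e(S)\ge\frac{\rank F_m}{c!}\prod_{i\ne m}|a_i-a_m|\cdot e(T). \]
\end{theoremC}

\subsection*{Relation to earlier work}
The constant in Theorem C is the multiplicity of a pure graded resolution with degrees $a_i$ and $m$-th Betti number $\rank F_m$. Bounds of this shape for graded modules belong to the theory of Eisenbud and Schreyer \cite{ES09}, see also \cite{EE17}. Iyengar, Ma and Walker \cite{IMW22} bounded Dutta multiplicities by Betti numbers over rings with lim Ulrich sequences, and showed how such bounds bear on Lech's conjecture.

Our strategy for Theorem C is that of \cite{OAI26}. From that paper we take the use of normalized lengths, the extraction of roots followed by the Brian\c con--Skoda theorem, the pairing with an Eisenbud--Schreyer bundle whose roots are the critical points of a suitable polynomial, and the comparison with $e(S)$ through prime filtrations. That paper also bounds Dutta multiplicities in characteristic $p$; a mixed characteristic version is attributed to Ma in \cite[Section 1.4]{KC26}.

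The estimate in \cite{OAI26} involves one order common to all the differentials, and its main term involves only $\rank F_0$. Applied to a flat extension, it yields the constant $1$. Two further steps are needed here. The first is an estimate that sees each order and each rank separately (Proposition \ref{prop:estimate}). The second is to carry the lengths down to $T/(\ul f)$, which may be singular along all of $V(J)$. We give complete arguments, and no result of \cite{OAI26} is assumed.

\subsection*{Notations and Conventions}
Rings are commutative and local rings are Noetherian, but the auxiliary algebras in Section \ref{sec:acm} and the ultraproducts in Section \ref{sec:flat} need not be Noetherian. We write $\ell$ for length, $K(\ul y,M)$ for the Koszul complex and $H_i(\ul y,M)$ for its homology. For a sequence $\ul y$, the sequence of its $N$-th powers is $\ul y^N$. If $\dim M\le1$ and $\ell(M/xM)<\infty$, then $e(x,M)=\ell(M/xM)-\ell(0:_Mx)$; this is zero when $\dim M=0$.

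\section{Almost Cohen--Macaulay algebras and short complexes}\label{sec:acm}

The goal of this section is Theorem C. We first prove an inequality for an abstract length function, and then specialize to normalized length.

\begin{definition}
Let $C$ be a ring and $\ul y=y_1,\dots,y_c\in C$ with $c\ge1$. A $C$-module is \emph{torsion} if a power of $(\ul y)$ kills it. Let $\lambda$ be a function from torsion modules to $[0,\infty]$ that is additive on short exact sequences, with $\lambda(0)=0$. A module $M$ is \emph{negligible} if it is torsion and $\lambda(M)=0$.

We say that $(C,\lambda)$ is \emph{almost Cohen--Macaulay on $\ul y$} if $\lambda(C/(\ul y))<\infty$ and $H_i(\ul y,C)$ is negligible for all $i\ge1$. A \emph{short complex} is a complex $0\to F_c\to\dots\to F_0\to0$ of finite free $C$-modules that becomes exact after inverting any $y_j$.
\end{definition}

If the homology of a bounded complex $E$ is torsion with finite $\lambda$, we put $\chi_\lambda(E)=\sum(-1)^i\lambda(H_i(E))$. There are exact triangles $K(u,C)\to K(uv,C)\to K(v,C)$, so
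\begin{equation}\label{eq:mult}
\chi_\lambda(E\otimes K(u^N,C))=N\chi_\lambda(E\otimes K(u,C))
\end{equation}
whenever the right side is defined. The following acyclicity lemma, with this proof, is in \cite[Section 2]{OAI26}.

\begin{lemma}\label{lem:acyclic}
Let $(C,\lambda)$ be almost Cohen--Macaulay on $\ul y$ and let $F$ be a short complex. Then $H_i(F)$ is negligible for $i\ge1$, and $\chi_\lambda(F)=\lambda(H_0(F))<\infty$.
\end{lemma}

\begin{proof}
Each $F[1/y_j]$ is contractible, so for large $N$ every $y_j^N$ is null-homotopic on $F$. Hence $F$ and $F[c]$ are direct summands of $F\otimes K(\ul y^N,C)$. By the triangles above, $K(\ul y^N,C)$ has negligible higher homology and $\lambda(C/(\ul y^N))<\infty$. So the homology of $F\otimes K(\ul y^N,C)$ is torsion with finite $\lambda$, and it is negligible in degrees greater than $c$.
\end{proof}

We will tensor short complexes with the following complex. It comes from the bundles of \cite[Section 6]{ES09}, which also underlie the Segre products in \cite{Ma23}. Let $B=\ZZ[Y_1,\dots,Y_c]$ with its standard grading.

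\begin{lemma}\label{lem:L}
Let $\rho_1,\dots,\rho_{c-1}$ and $a$ be integers with $\rho_j\le a$ for all $j$. There is a bounded complex $L=(L^0\to L^1\to\cdots)$ of finite graded free $B$-modules with $\sum(-1)^j\rank L^j=(c-1)!$, whose homogeneous strands $L_{-t}$ have the following properties.
\begin{enumerate}
\item If $t\le a$, the cohomology of $L_{-t}$ is a free abelian group concentrated in degree $\#\{j:\rho_j<t\}$, and $\chi(L_{-t})=\prod_j(\rho_j-t)$.
\item If $t>a$, then $H^j(L_{-t})=0$ for $j<c-1$, and $H^{c-1}(L_{-t})$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c=1$ take $L=B(a)$. Let $c\ge2$. Multiplying binary linear forms gives a finite flat map $\pi\colon(\PP^1_\ZZ)^{c-1}\to\PP^{c-1}_\ZZ$ of degree $(c-1)!$ with $\pi^*\cO(1)=\cO(1,\dots,1)$. Let $\cE=\pi_*\cO(\rho_1-1,\dots,\rho_{c-1}-1)$. By the K\"unneth formula, the cohomology of $\cE(-t)$ is as described in (1), for every integer $t$.

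The module $\bigoplus_{i\ge a}H^0(\cE^\vee(i))$ has a finite graded free resolution over $B$ with all generators in degrees at least $a$. Let $L$ be the dual of this resolution. Its sheafification is a resolution $0\to\cE\to\widetilde L^0\to\widetilde L^1\to\cdots$ by sums of line bundles $\cO(i)$ with $i\ge a$, and $L_{-t}=\Gamma(\widetilde L(-t))$.

For $t\le a$ the terms of $\widetilde L(-t)$ have no higher cohomology, so $H^j(L_{-t})=H^j(\cE(-t))$. This gives (1). For any $t$ these terms have cohomology only in degrees $0$ and $c-1$, so $H^j(L_{-t})\to H^j(\cE(-t))$ is injective for $j\le c-1$. This gives (2).
\end{proof}

\begin{proposition}\label{prop:estimate}
Let $(C,\lambda)$ be almost Cohen--Macaulay on $\ul y=y_1,\dots,y_c$. Let $F$ be a short complex with ranks $\beta_i$ such that $\sum(-1)^i\beta_i=0$. Let $0=a_0\le\dots\le a_c$ be integers such that $F_i\to F_{i-1}$ has entries in $(\ul y)^{a_i-a_{i-1}}$. Then, for all integers $\rho_1,\dots,\rho_{c-1}$ with $a_{j-1}\le\rho_j\le a_{j+1}$,
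\[
(c-1)!\,\lambda(H_0(F))\ \ge\ \lambda(C/(\ul y))\sum_{i=1}^c(-1)^{i+1}\beta_i\sum_{t=1}^{a_i}\prod_{j=1}^{c-1}(\rho_j-t).
\]
\end{proposition}

\begin{proof}
Make $C$ a $B$-algebra by $Y_j\mapsto y_j$, and take $L$ from Lemma \ref{lem:L} with $a=a_c$. We write $\approx$ for a morphism in the derived category of $C$ whose cone has negligible cohomology. By hypothesis $\ZZ\Lotimes_BC\approx C/(\ul y)$. Induction on $s$ gives $B/(\ul Y)^s\Lotimes_BC\approx C/(\ul y)^s$.

Let $L_{\ge-a_i}\subseteq L$ be the sum of the strands $L_{-t}$ with $t\le a_i$. Define complexes $G_i$ and $U_i$ by
\[ 0\to G_i\to L\otimes_BC\to U_i=(L/L_{\ge-a_i})\otimes_BC\to0. \]
The terms of $L/L_{\ge-a_i}$ are sums of modules $B/(\ul Y)^s$. Therefore
\[ (L/L_{\ge-a_i})\Lotimes_BC\approx U_i\qquad\text{and}\qquad L_{\ge-a_i}\Lotimes_BC\approx G_i. \]

If $\rho_j<t\le a_i$, then $a_{j-1}<a_i$, so $j\le i$. By Lemma \ref{lem:L}(1), $L_{\ge-a_i}$ has no cohomology above degree $i$, and neither does its derived tensor product with $C$. Thus
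\begin{equation}\label{eq:G}
H^j(G_i)\text{ is negligible for }j>i.
\end{equation}

The complex $L/L_{\ge-a_i}$ has a finite filtration whose factors are the strands $L_{-t}$ with $t>a_i$, each killed by $(\ul Y)$. For these strands $L_{-t}\Lotimes_BC\approx L_{-t}\otimes_\ZZ C/(\ul y)$. Moreover $\rho_j\le a_i<t$ for all $j\le i-1$. By Lemma \ref{lem:L}, $L_{-t}\otimes_\ZZ C/(\ul y)$ has no cohomology below degree $i-1$. Thus
\begin{equation}\label{eq:U}
H^j(U_i)\text{ is negligible for }j<i-1,\qquad
\chi_\lambda(U_i)=\lambda(C/(\ul y))\sum_{t>a_i}\chi(L_{-t}).
\end{equation}

Since $(\ul y)^{a_i-a_{i-1}}G_i\subseteq G_{i-1}$, the $F_i\otimes_CG_i$ form a subcomplex $G$ of the total complex $F\otimes_BL$. Here $F_i\otimes L^j$ has homological degree $i-j$. The quotient $U$ is built from the $F_i\otimes_CU_i$.

By \eqref{eq:G}, $H_s(G)$ is negligible for $s<0$. By \eqref{eq:U}, $H_s(U)$ is negligible for $s>1$. By Lemma \ref{lem:acyclic}, $H_s(F\otimes_BL)$ is negligible for $s>0$. The long exact sequence now shows that $H_s(G)$ is negligible for all $s\ne0$. Hence
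\[ 0\le\chi_\lambda(G)=(c-1)!\,\lambda(H_0(F))-\lambda(C/(\ul y))\sum_{i=0}^c(-1)^i\beta_i\sum_{t>a_i}\chi(L_{-t}). \]
Write the innermost sum as $\sum_{t>0}-\sum_{t=1}^{a_i}$. The first part contributes nothing because $\sum(-1)^i\beta_i=0$, and Lemma \ref{lem:L}(1) evaluates the second.
\end{proof}

We now describe the algebras to which this will be applied.

\begin{setting}\label{setting}
Let $D$ be a complete local domain of dimension $n\ge1$ with algebraically closed residue field $k$ of characteristic $p>0$. Choose a subring $A$ over which $D$ is finite, of the form $k[[w_1,\dots,w_n]]$ or $W(k)[[w_2,\dots,w_n]]$; in the second case put $w_1=p$. Let $D'$ be the integral closure of $A$ in a finite normal extension of $\Frac(A)$ that contains $D$.

Let $A_\infty$ be the $p$-adic completion of $A[w_1^{1/p^\infty},\dots,w_n^{1/p^\infty}]$, and let
\[ C=(D'\otimes_AA_\infty)_{\mathrm{perfd}} \]
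be the perfectoidization of \cite{BS22}. In characteristic $p$ these are the perfections of $A$ and $D'$. By functoriality, $\operatorname{Aut}_A(D')$ acts on $C$ by $A_\infty$-algebra automorphisms. Let $\lambda$ be Faltings' normalized length. It is an additive function on the $A_\infty$-modules killed by a power of $(\ul w)$, see \cite{CLMST}.
\end{setting}

We use the following facts about this construction.

\begin{theorem}[\cite{BS22,CLMST}]\label{thm:input}
In Setting \ref{setting} there is an ideal $\mathfrak i\subseteq A_\infty$ with the properties below. Call a module \emph{almost zero} if it is killed by $\mathfrak i$ and by a power of $(\ul w)$.
\begin{enumerate}
\item Almost zero modules are closed under extensions, and have normalized length zero.
\item $H_i(\ul w,C)$ is almost zero for $i\ge1$.
\item $0<\lambda(C/(\ul w))<\infty$.
\end{enumerate}
\end{theorem}

In characteristic $p$ one takes $\mathfrak i=(\Delta^{1/p^\infty})$ for a suitable $0\ne\Delta\in A$. In mixed characteristic one takes $\mathfrak i=(\Delta)_{\mathrm{perfd}}$, where $0\ne\Delta\in pA$ and $D'[1/\Delta]$ is \'etale over $A$. This ideal is idempotent modulo each power of $p$ and kills the $p$-torsion of $C$, and (2) follows from almost purity \cite[Theorem 10.9]{BS22}. The assertions on $\lambda$ are from \cite{CLMST}, where the number in (3) is the perfectoid Hilbert--Kunz multiplicity of $(\ul w)D'$.

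\emph{From now on we rescale $\lambda$ so that $\lambda(C/(\ul w))=\rank_AD$.} Since $H_i(\ul w,C)=\Tor_i^A(k,C)$, induction on length gives
\begin{equation}\label{eq:overA}
\lambda(M\otimes_AC)=\rank_AD\cdot\ell(M)
\end{equation}
for every $A$-module $M$ of finite length.

\begin{lemma}\label{lem:quotient}
In Setting \ref{setting}, let $\ul h,\ul y$ be a system of parameters of $D'$, where $\ul y=y_1,\dots,y_c$ and $c\ge1$. Let $C'$ be the $(\ul y)$-adic completion of $C/(\ul h)$. Then $(C',\lambda)$ is almost Cohen--Macaulay on $\ul y$.
\end{lemma}

\begin{proof}
Put $\bar C=C/(\ul h)$ and $I=(\ul y)\bar C$. As $I$ is finitely generated, $C'/(\ul y)^sC'=\bar C/I^s$ for all $s$. In particular $\lambda(C'/(\ul y))<\infty$.

The proof of Lemma \ref{lem:acyclic} works with almost zero modules in place of negligible ones. So $H_1(\ul h,\ul y,C)$ is almost zero, and so is its quotient $H_1(\ul y,\bar C)=\Tor_1^B(\ZZ,\bar C)$. By induction $\Tor_1^B(B/(\ul Y)^s,\bar C)$ is almost zero for every $s$. This module surjects onto the degree $s$ part of the kernel of $(\bar C/I)[\ul Y]\to\gr_I\bar C$. Therefore every homogeneous strand of $K(\ul Y,\gr_I\bar C)$ has almost zero higher homology.

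For $s\ge c$ let $K^{(s)}$ be the quotient of $K(\ul y,\bar C)$ obtained by reducing the $i$-th term modulo $I^{s-i}$. It has a finite filtration by such strands, so its higher homology is almost zero. The complex $K(\ul y,C')$ is the limit of the surjective system $K^{(s)}$. By the Milnor exact sequence, $\mathfrak i^2$ kills $H_i(\ul y,C')$ for $i\ge1$. This module is also killed by $(\ul h,\ul y)$, so it is negligible.
\end{proof}

Next we show that, along curves that meet the regular locus, $\lambda$ computes ordinary multiplicities. In particular the answer does not depend on $D'$.

\begin{proposition}\label{prop:curves}
Work in Setting \ref{setting}.
\begin{enumerate}
\item Let $\fa\subseteq D$ be an ideal and $x\in D$ an element such that $(\fa,x)$ is primary to the maximal ideal. Suppose that $D_\fq$ is regular for every prime $\fq\supseteq\fa$ with $\dim D/\fq=1$. Then
\[ \lim_{N\to\infty}\frac{\lambda(C/(\fa,x^N)C)}N=e(x,D/\fa). \]
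\item For every system of parameters $\ul z$ of $D$ we have $\lambda(C/(\ul z))=e(\ul z,D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a finite $D'$-module $M$ with $\ell(M/xM)<\infty$, put
\[ \theta_x(M)=\lim_{N\to\infty}\lambda(C\otimes_{D'}M/x^NM)/N. \]
The limit exists because the numerators are finite and subadditive in $N$. For a $D$-module $M$, we write $\theta_x(M)$ for $\theta_x(M\otimes_DD')$.

The function $\theta_x$ is subadditive on right exact sequences and vanishes on modules of finite length. If $M[1/x]\cong M'[1/x]$, then clearing denominators gives maps between $M$ and $M'$ in both directions with cokernels of finite length, so $\theta_x(M)=\theta_x(M')$. Hence $\theta_x(M)$ is a sum of local terms, one for each one-dimensional prime in the support of $M$, and each term depends only on the localization at that prime. For (1) it therefore suffices to prove
\begin{equation}\label{eq:two}
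\theta_x(D/\fb)=\ell(D_\fq/\fb D_\fq)\,\theta_x(D/\fq)\qquad\text{and}\qquad\theta_x(D/\fq)=e(x,D/\fq),
\end{equation}
where $\dim D/\fq=1$, the ring $D_\fq$ is regular, $x\notin\fq$, and $\fb$ is $\fq$-primary.

We start with the first equality. A prime filtration gives $\theta_x(M)\le\ell(M_\fq)\theta_x(D/\fq)$ for every finite $D$-module $M$ supported on $V(\fq)$. By prime avoidance, choose $\ul v=v_1,\dots,v_{n-1}\in\fq$ generating $\fq D_\fq$ such that $\ul v,x$ is a system of parameters. Lemma \ref{lem:acyclic} and \eqref{eq:mult} give
\[ \theta_x(D/(\ul v^j))=j^{n-1}\theta_x(D/(\ul v)). \]
Now $D/(\ul v^j)$ has a filtration by $j^{n-1}$ quotients of $D/(\ul v)$. So each local term on the left is at most the corresponding term on the right, and the two must be equal. This proves the first equality for the $\fq$-primary component $\fb_j$ of $(\ul v^j)$. Given $\fb$, choose $j$ with $\fb_j\subseteq\fb$. The inequality $\theta_x(D/\fb_j)\le\theta_x(\fb/\fb_j)+\theta_x(D/\fb)$ forces both terms on its right to attain their upper bounds.

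We prove the second equality first for an element $u$ of the maximal ideal of $A$ outside $\fp=\fq\cap A$. By \eqref{eq:overA}, $\theta_u(D'/\fp D')=\rank_AD\cdot e(u,A/\fp)$. Suppose that $s$ primes of $D'$ lie over $\fp$, and that $s'$ of them lie over $\fq$. The group $\operatorname{Aut}_A(D')$ permutes the $s$ primes transitively, and its action on $C$ preserves $\lambda$. So their local terms are equal. Using the first equality in \eqref{eq:two}, we get
\[ \ell(D_\fq/\fp D_\fq)\,\theta_u(D/\fq)=\frac{s'}s\,\rank_AD\cdot e(u,A/\fp). \]
The $s$ local factors of $D'\otimes_A\widehat{A_\fp}$ are likewise isomorphic, and $s'$ of them make up $D'\otimes_D\widehat{D_\fq}$. Dividing ranks by $\rank_DD'$, we see that $\frac{s'}s\rank_AD$ is the rank of $\widehat{D_\fq}$ over $\widehat{A_\fp}$. Both rings are regular of dimension $n-1$, so this extension is free, of rank $\ell(D_\fq/\fp D_\fq)[\kappa(\fq):\kappa(\fp)]$. Therefore
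\[ \theta_u(D/\fq)=[\kappa(\fq):\kappa(\fp)]\,e(u,A/\fp)=e(u,D/\fq). \]

The normalization of $D/\fq$ is a discrete valuation ring, finite over $D/\fq$, in which $u$ and $x$ have values $\alpha=e(u,D/\fq)$ and $\alpha'=e(x,D/\fq)$. If $u^j$ and $x^j$ lie in the conductor, then $u^{\alpha'N+j}\in(x^{\alpha N})$ and $x^{\alpha N+j}\in(u^{\alpha'N})$ in $D/\fq$ for all $N$. Hence $\alpha\,\theta_x(D/\fq)=\alpha'\theta_u(D/\fq)=\alpha'\alpha$. This proves \eqref{eq:two}, and so (1).

For (2), note that $\dim\Sing D\le n-1$. After a general change of generators of $(\ul z)$, the ideal $\fa=(z_1,\dots,z_{n-1})$ and the element $x=z_n$ satisfy the hypothesis of (1). The limit in (1) is $\lambda(C/(\ul z))$ by Lemma \ref{lem:acyclic} and \eqref{eq:mult}. Since $D$ is Cohen--Macaulay at the minimal primes of $\fa$, the associativity formula gives $e(z_n,D/\fa)=e(\ul z,D)$.
\end{proof}

The last ingredient is the Brian\c con--Skoda theorem in the absolute integral closure $D^+$: if an ideal $I\subseteq D^+$ is generated by $n$ elements and $p\in\sqrt I$, then
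\begin{equation}\label{eq:BS}
\overline{I^{s+n}}\subseteq I^s\qquad\text{for all }s\ge1.
\end{equation}
See \cite[Theorem 7.1]{HH95} in characteristic $p$, and \cite[Theorem 2.13]{Hei97} or \cite[Corollary 5.1]{RS24} in mixed characteristic.

\begin{theorem}\label{thm:core}
Let $(T,\ft)$ be a complete local ring with algebraically closed residue field of characteristic $p>0$. Let $S=T/J$, where $J$ is a proper ideal such that $T_\fq$ is regular for every minimal prime $\fq$ of $J$. Let $\ul f=f_1,\dots,f_b$ be a regular sequence in $J$. Suppose that $S$ has a free resolution $F$ over $T/(\ul f)$, with finite ranks $\beta_i$, of length $c=\dim T/(\ul f)-\dim S\ge1$. Let $0=a_0<\dots<a_c$ be integers such that $F_i\to F_{i-1}$ has entries in $\ft^{a_i-a_{i-1}}$. Then, for $0\le m\le c$,
\[ e(S)\ge\gamma\,e(T),\qquad\text{where }\gamma=\frac{\beta_m}{c!}\prod_{i\ne m}|a_i-a_m|. \]
\end{theorem}

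\begin{proof}
Put $n=\dim T$ and $d=\dim S$, so $n=b+c+d$. After adjoining a power series variable to $T$ and $S$, we may assume $d\ge1$. Let $E$ be the minimal free resolution of $S$ over $T$. Its length is at most $b+c$.

\smallskip\noindent\emph{Step 1: reduction to a component of $T$.}
The closed set $V(J)\cap\Sing T$ has dimension less than $d$. So for general $\ul x=x_1,\dots,x_d\in\ft$ the following hold:
\begin{itemize}
\item $\ul x$ generates a reduction of the maximal ideal of $S$;
\item $\ul f,\ul x$ is part of a system of parameters of $T$;
\item $T$ is regular at every one-dimensional prime containing $\fa=J+(x_1,\dots,x_{d-1})$.
\end{itemize}

Let $P$ range over the primes of $T$ with $\dim T/P=n$. Suppose that $\fq\supseteq\fa+P$ is a one-dimensional prime. Then $T_\fq$ is regular of dimension $n-1$. So $\fq$ determines $P$, we have $T_\fq=(T/P)_\fq$, and $\ell(T_P)=1$. By the Auslander--Buchsbaum formula $S_\fq$ is Cohen--Macaulay of dimension $d-1$, so $\ell(T_\fq/\fa T_\fq)=e(x_1,\dots,x_{d-1},S_\fq)$. The associativity formula for $e(\ul x,S)$ now gives
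\[ e(S)\ge\sum_P\ell(T_P)\,e(x_d,T/(\fa+P)). \]
Since $e(T)=\sum_P\ell(T_P)e(T/P)$, it suffices to fix $D=T/P$ and prove
\begin{equation}\label{eq:goal}
e(x_d,D/\fa D)\ge\gamma\,e(D).
\end{equation}

\smallskip\noindent\emph{Step 2: extracting roots.}
Write $\ul g$ for the sequence $\ul f,\ul x$, which has $n-c$ elements. Choose $\ul z=z_1,\dots,z_c\in D$ generating a reduction of the maximal ideal of $D/(\ul g)$. Fix generators of $\ft$, and choose $l$ such that each of them satisfies, in $D/(\ul g)$, an equation of integral dependence of degree $l$ over $(\ul z)$.

Let $q>n$ be an integer and put $N=lq$. Choose sequences $\ul y$ and $\ul h$ in $D^+$ with $\ul y^q=\ul z$ and $\ul h^N=\ul g$. For $I=(\ul h,\ul y)D^+$ we have $(\ul z)\subseteq I^q$ and $(\ul g)\subseteq(I^q)^l$. So the chosen equations show that $\ft D^+\subseteq\overline{I^q}$. By \eqref{eq:BS}, $\ft^sD^+\subseteq I^{qs-n}$ for all $s\ge1$. We can therefore choose $D'$ as in Setting \ref{setting}, containing $\ul h$ and $\ul y$, such that
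\begin{equation}\label{eq:deep}
\ft^sD'\subseteq(\ul h,\ul y)^{qs-n}D'\qquad\text{for }1\le s\le a_c.
\end{equation}
Let $(C,\lambda)$ be the associated pair. By Lemma \ref{lem:acyclic}, \eqref{eq:mult} and Proposition \ref{prop:curves}(2),
\begin{equation}\label{eq:mu}
N^{n-c}q^c\,\lambda(C/(\ul h,\ul y))=\lambda(C/(\ul g,\ul z))=e((\ul g,\ul z),D).
\end{equation}

\smallskip\noindent\emph{Step 3: the left side of \eqref{eq:goal}.}
We claim that
\begin{equation}\label{eq:left}
e(x_d,D/\fa D)=\chi_\lambda(E\otimes_TK(\ul x,C))=N^{n-c}\lambda(C/(J,\ul h)C).
\end{equation}
For each $j\ge1$, the complex $E\otimes_TK(x_1,\dots,x_{d-1},x_d^j,C)$ is short with respect to $\ul w$, and its zeroth homology is $C/(\fa,x_d^j)C$. So the first equality follows from Lemma \ref{lem:acyclic}, \eqref{eq:mult} and Proposition \ref{prop:curves}(1).

For the second, let
\[ T_1=T[Z_1,\dots,Z_b]/(Z_1^N-f_1,\dots,Z_b^N-f_b), \]
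and map $T_1$ to $D'$ by $Z_j\mapsto h_j$. The ring $T_1$ is local and free over $T$, the sequence $\ul Z$ is regular on it, and $T_1/(\ul Z)=T/(\ul f)$. Hence $S$, viewed as a $T_1$-module killed by $\ul Z$, has a free resolution $E_1$ of length at most $b+c$. The complex $E\otimes_TT_1$ resolves $S[\ul Z]/(\ul Z^N)$, which has a filtration by $N^b$ copies of $S$. Together with \eqref{eq:mult}, this gives
\begin{align*}
\chi_\lambda(E\otimes_TK(\ul x,C))&=N^b\chi_\lambda(E_1\otimes_{T_1}K(\ul x,C))\\
&=N^{b+d}\chi_\lambda(E_1\otimes_{T_1}K(h_{b+1},\dots,h_{b+d},C)).
\end{align*}
The last complex is short, with zeroth homology $C/(J,\ul h)C$. This proves \eqref{eq:left}.

\smallskip\noindent\emph{Step 4: the estimate.}
Let $C'$ be the $(\ul y)$-adic completion of $C/(\ul h)$. It is an algebra over $T/(\ul f)$, and it is almost Cohen--Macaulay on $\ul y$ by Lemma \ref{lem:quotient}. The complex $F\otimes D'/(\ul h)$ is supported at the closed point of a ring of dimension $c\ge1$. So $\sum(-1)^i\beta_i=0$, and $F\otimes C'$ is a short complex. Its zeroth homology is $C/(J,\ul h)C$, because $(J,\ul h)D'$ contains a power of $(\ul y)$. By \eqref{eq:deep}, its $i$-th differential has entries in $(\ul y)^{a_i'-a_{i-1}'}$, where $a_i'=qa_i-in$.

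Let $\Phi(t)=\prod_{i\ne m}(t-a_i)$. By Rolle's theorem, $\Phi'(t)=c\prod_{j=1}^{c-1}(t-\xi_j)$ with $a_{j-1}<\xi_j<a_{j+1}$. For large $q$, the integers $\rho_j=\lfloor q\xi_j\rfloor$ satisfy $a'_{j-1}\le\rho_j\le a'_{j+1}$. Proposition \ref{prop:estimate}, \eqref{eq:mu} and \eqref{eq:left} give
\[
e(x_d,D/\fa D)\ge\frac{e((\ul g,\ul z),D)}{(c-1)!}\sum_{i=1}^c(-1)^{i+1}\beta_i\cdot\frac1{q^c}\sum_{t=1}^{a_i'}\prod_j(\rho_j-t).
\]
This inequality no longer involves $D'$ or $C$. As $q\to\infty$,
\[ \frac1{q^c}\sum_{t=1}^{a_i'}\prod_j(\rho_j-t)\longrightarrow\int_0^{a_i}\prod_j(\xi_j-t)\,dt=\frac{(-1)^{c-1}}c\bigl(\Phi(a_i)-\Phi(0)\bigr). \]
We have $\sum(-1)^i\beta_i=0$, and $\Phi(a_i)=0$ for $i\ne m$. So in the limit we obtain
\[ e(x_d,D/\fa D)\ge e((\ul g,\ul z),D)\,\frac{(-1)^{c-m}\beta_m\Phi(a_m)}{c!}=\gamma\,e((\ul g,\ul z),D)\ge\gamma\,e(D). \]
This is \eqref{eq:goal}.
\end{proof}

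\section{Main results for flat local extensions}\label{sec:flat}

We now deduce Theorems A and B. By \cite[Theorem 1.1]{AFH94}, a local homomorphism from $(R,\m)$ to a complete local ring $S$ has a \emph{Cohen factorization} $R\to T\to S$. This means that $(T,\ft)$ is complete and flat over $R$, the fiber $T/\m T$ is regular, and $T\to S$ is surjective. Such a ring $T$ has the same multiplicity and embedding codimension as $R$. We also use freely that a sequence which is regular on the closed fiber of a flat local extension is regular on the whole ring, with flat quotient.

\begin{lemma}\label{lem:factor}
Let $(R,\m)\to(S,\n)$ be a flat local extension such that $S$ is complete and $S/\m S$ is Cohen--Macaulay of type $r$. Put $c=\ecodim S-\ecodim R$, and let $R\to T\to S=T/J$ be a Cohen factorization. Then there is a regular sequence $\ul f$ in $J$, with $J\subseteq(\ul f)+\ft^2$, such that the minimal free resolution $F$ of $S$ over $T/(\ul f)$ has the following properties.
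\begin{enumerate}
\item $F$ has length $c=\dim T/(\ul f)-\dim S$, and $\rank F_c=r$.
\item If $r=1$ and $c\ge1$, then $F_c\to F_{c-1}$ has entries in $\ft^2$.
\end{enumerate}
Moreover, if $c\le1$, then $S/\m S$ is a complete intersection.
\end{lemma}

\begin{proof}
Put $g=\dim T-\dim S$. By flatness, the minimal resolution of $S$ over $T$ reduces modulo $\m$ to that of $S/\m S$ over the regular ring $T/\m T$. So it has length $g$ and last rank $r$. Also $J$ contains $g$ elements that form a regular sequence on $T/\m T$, and hence on $T$. Thus $S$ is a perfect $T$-module of grade $g$.

Suppose that $J\not\subseteq\ft^2$. A nonzero ideal of finite projective dimension contains a nonzerodivisor, so prime avoidance gives a nonzerodivisor $f_1\in J\setminus\ft^2$. By Nagata's theorem \cite[Section 27]{Nag62}, $\pd_{T/(f_1)}S=\pd_TS-1$. We repeat this step $b=\edim T-\edim S$ times. We arrive at $\ul f$ with $J\subseteq(\ul f)+\ft^2$ and
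\[ \pd_{T/(\ul f)}S=g-b=\ecodim S-\ecodim T=c. \]

By Rees's lemma $\Ext^i_{T/(\ul f)}(S,T/(\ul f))\cong\Ext_T^{i+b}(S,T)$. So the dual of $F$ is the minimal resolution of $\Ext_T^g(S,T)$. This module has $r$ minimal generators, which gives (1). Its annihilator is $J$, since $S$ is perfect. If $r=1$ it is therefore isomorphic to $S$, so $F$ is self-dual, which gives (2). Finally, if $c\le1$ then $J/(\ul f)$ is free of rank $c$, so $J$ is generated by $g$ elements.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(R,\m)\to(S,\n)$ be a flat local extension such that $S/\m S$ is Cohen--Macaulay of type $r$. Put $c=\ecodim S-\ecodim R$. Then:
\begin{enumerate}
\item $e(S)\ge(c+1)e(R)$;
\item $e(S)\ge(r+1)e(R)$ if $c\ge1$;
\item $e(S)\ge(c+2)e(R)$ if $c\ge2$ and $r=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The following changes preserve $e(R)$, $e(S)$, $c$ and $r$. First we replace $S$ by a complete flat local extension whose closed fiber is an algebraically closed field, and we replace $R$ by $\widehat R$. Next, if $\dim S/\m S>0$, a general element of $\n$ is regular on $S/\m S$, is superficial for $\n$, and lies outside $\n^2$. Dividing by such elements, we may assume that $S/\m S$ is Artinian.

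\subsection*{The case of positive residue characteristic}
Tensoring a prime filtration of $R$ with $S$ gives
\[ e(R)=\sum_P\ell(R_P)\,e(R/P),\qquad e(S)=\sum_P\ell(R_P)\,e(S/PS), \]
where $P$ ranges over the primes with $\dim R/P=\dim R$. Passing to $R/P\to S/PS$ does not change the fiber. It does not decrease $c$ either. Indeed, if $P$ is generated by $j$ elements modulo $\m^2$, then $PS$ is generated by $j$ elements modulo $\n^2$, so $\edim S$ drops by no more than $\edim R$ does. We may therefore assume that $R$ is a domain.

We now construct a Cohen factorization with regular generic fiber. The ring $R$ is finite and generically \'etale over a subring $A=V[[\ul w]]$, where $V$ is a coefficient field or a Cohen ring with residue field $R/\m$. In mixed characteristic this is Cohen's structure theorem, and in characteristic $p$ it is the Cohen--Gabber theorem \cite{KS18}. Let $V\to V'\to S$ be a Cohen factorization. Then $V'$ is regular and $V'[[\ul w]]$ is flat over $A$. Put
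\[ T=R\otimes_AV'[[\ul w]]. \]
This is a complete local ring, flat over $R$, with the same closed fiber as $V\to V'$, and it surjects onto $S$. Write $S=T/J$. The ring $\Frac(R)\otimes_RT$ is \'etale over a localization of $V'[[\ul w]]$, so it is regular. Every minimal prime $\fq$ of $J$ contracts to zero in $R$, because $S$ is flat. Hence $T_\fq$ is regular.

Take $\ul f$ and $F$ from Lemma \ref{lem:factor}. If $c=0$, then $S=T/(\ul f)$, so $e(S)\ge e(T)=e(R)$. Let $c\ge1$. Theorem \ref{thm:core} applies with $(a_0,\dots,a_c)=(0,2,3,\dots,c+1)$. Taking $m=0$ and $m=c$ gives
\[ e(S)\ge(c+1)\,e(R)\qquad\text{and}\qquad e(S)\ge\frac{r(c+1)}c\,e(R). \]
The first inequality is (1). It implies (2) when $r\le c$, and the second implies (2) when $r\ge c$. If $r=1$ and $c\ge2$, Lemma \ref{lem:factor}(2) allows the degrees $(0,2,3,\dots,c,c+2)$. Taking $m=0$ then gives (3).

\subsection*{The case of residue characteristic zero}
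A coefficient field $k$ of $R$ extends to a coefficient field $k'$ of $S$. The map $R\mathbin{\widehat\otimes}_kk'\to S$ is finite, and it is flat by the fiberwise criterion. So we may assume that $S$ is a free $R$-module with a basis $1,s_2,\dots,s_l$ such that all $s_i\in\n$.

By \cite[Section 4]{AS07}, there are local rings $(R_\omega,\m_\omega)$ of prime characteristic and a faithfully flat map from $R$ to an ultraproduct $R_*$ of the $R_\omega$, such that $\m R_*$ is the ultraproduct of the $\m_\omega$. Choose representatives for the structure constants of $S$. For almost all $\omega$, they define a commutative $R_\omega$-algebra $S_\omega$ that is free of rank $l$. It is local with maximal ideal $\n_\omega=(\m_\omega,s_2,\dots,s_l)$, because the inclusion $\n^l\subseteq\m S$ transfers. The ultraproduct of the $S_\omega$ is $S\otimes_RR_*$. This ring is flat over $S$, and its maximal ideal is generated by $\n$.

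These flat extensions preserve finite lengths, and ultraproducts commute with homology. So, for almost all $\omega$, the embedding dimensions of the two rings and the type of the fiber are unchanged. Let $\ul z$ be a minimal reduction of $\m$, with $\m^{j+1}=(\ul z)\m^j$, and let $\ul z_\omega$ represent it. For almost all $\omega$ we have $\m_\omega^{j+1}=(\ul z_\omega)\m_\omega^j$, and $H_i(\ul z_\omega,R_\omega)$ has the same length as $H_i(\ul z,R)$. Thus the Koszul Euler characteristic of $\ul z_\omega$ is $e(R)>0$. It follows that $\dim R_\omega=\dim R$ and $e(R_\omega)=e(R)$. The same argument applies to $S$. The theorem now follows from the previous case, applied to $R_\omega\to S_\omega$.
\end{proof}

Combining Theorem \ref{thm:main} with the last assertion of Lemma \ref{lem:factor}, we obtain the following restrictions. In particular they apply whenever $e(R)=e(S)$.

\begin{corollary}\label{cor:gap}
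Let $(R,\m)\to(S,\n)$ be a flat local extension with Cohen--Macaulay closed fiber. If $e(S)<3e(R)$, then $S/\m S$ is a complete intersection. If $e(S)<2e(R)$, then in addition $\ecodim S=\ecodim R$. \qed
\end{corollary}

\begin{remark}\label{rmk:sharp}
Let $R$ be any local ring and $\ul x=x_1,\dots,x_c$. Consider
\[ S=R[\ul x]/(\ul x)^2\quad(c\ge1),\qquad S'=R[\ul x]/(x_ix_j,\ x_i^2-x_j^2:i\ne j)\quad(c\ge2). \]
These algebras are free of ranks $c+1$ and $c+2$, and their closed fibers have types $c$ and $1$. In both cases the embedding codimension increases by $c$. As the $x_i$ are nilpotent, $e(S)=(c+1)e(R)$ and $e(S')=(c+2)e(R)$. So all the constants in Theorem \ref{thm:main} and Corollary \ref{cor:gap} are optimal for every $R$. The extension $k\to k[[x,y]]/(xy,y^2)$ has $c=1$ and both multiplicities equal to $1$, so the Cohen--Macaulay hypothesis cannot be dropped.
\end{remark}

We turn to Hilbert--Samuel functions, where no hypothesis on the fiber is needed. Theorem \ref{thm:main} shows that either $e(S)$ is much larger than $e(R)$, or the equations of $S$ are simple enough to be deformed. The complete intersection case goes back to Lech \cite{Lec64}, and the use of deformations in this problem is developed in \cite{Her94}.

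\begin{theorem}\label{thm:hilbert}
Let $(R,\m)\to(S,\n)$ be a flat local extension and let $\delta=\dim S/\m S$.
\begin{enumerate}
\item If $e(S)<4e(R)$, then $H_R^{(\delta+1)}(j)\le H_S^{(1)}(j)$ for all $j\ge0$.
\item In all cases $H_R^{(\delta+1)}(j)\le H_S^{(1)}(j)$ for $j\ge j_0$, where $j_0$ depends only on $\delta$ and the Hilbert function of $R$.
\item In all cases $H_R^{(\delta)}(j)\le H_S^{(0)}(j)$ for $j\gg0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $S$ is complete. Let $Q$ be a minimal prime of $\m S$ with $\dim S/Q=\delta$. Bennett's inequality \cite{Ben70} states that $H_{S_Q}^{(\delta+1)}\le H_S^{(1)}$. Since $\dim S_Q+\delta=\dim S$, it implies $e(S_Q)\le e(S)$. So we may replace $S$ by the completion of $S_Q$ and assume $\delta=0$. Theorem \ref{thm:main} now gives $c=\ecodim S-\ecodim R\le2$.

Let $R\to T\to S=T/J$ be a Cohen factorization, and put $g=\dim T/\m T$. We must show that
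\begin{equation}\label{eq:want}
\ell(T/(J+\ft^j))\ge\ell(R/\m^j)\qquad\text{for all }j.
\end{equation}
Let $\tau$ be a variable and $T(\tau)=T[\tau]_{\ft T[\tau]}$. This ring is again flat over $R$, with regular closed fiber of dimension $g$. For an ideal $I\subseteq T[\tau]$, let $I_0\subseteq T$ be its image under $\tau\mapsto0$. Then
\begin{equation}\label{eq:semi}
\ell(T/(I_0+\ft^j))\ge\ell\bigl(T(\tau)/(I+\ft^j)T(\tau)\bigr).
\end{equation}
Indeed, let $M$ be the localization of $T[\tau]/(I+\ft^jT[\tau])$ at $(\ft,\tau)$. The two sides are $\ell(M/\tau M)$ and $e(\tau,M)$.

We first prove \eqref{eq:want} with $J$ replaced by any ideal $(u_1,\dots,u_g)\subseteq\ft$. Let $y_1,\dots,y_g\in\ft$ lift a regular system of parameters of $T/\m T$, and let $I=(u_1+\tau y_1,\dots,u_g+\tau y_g)$. These generators form a regular system of parameters of $T(\tau)/\m T(\tau)$, because the determinant of their linear parts is monic in $\tau$. So $T(\tau)/IT(\tau)$ is flat over $R$ and its closed fiber is a field. Thus the right side of \eqref{eq:semi} equals $\ell(R/\m^j)$, as desired. This settles the case $c\le1$, where $J$ has $g$ generators.

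Let $c=2$. By Lemma \ref{lem:factor} and the Hilbert--Burch theorem,
\[ J\subseteq(f_1,\dots,f_{g-2})+I_s(X), \]
where $I_s(X)$ is the ideal of maximal minors of an $(s+1)\times s$ matrix $X$ with entries in $\ft$. Obtain $X_\tau$ from $X$ by adding $\tau$ to the first $s-1$ diagonal entries, and put $I=(\ul f)+I_s(X_\tau)$. Over $T(\tau)$, the upper left $(s-1)\times(s-1)$ block of $X_\tau$ is invertible and the last column lies in the maximal ideal. So $IT(\tau)$ is a proper ideal generated by $g$ elements. Now \eqref{eq:want} follows from \eqref{eq:semi} and the previous paragraph, applied to $T(\tau)$.

(2) Put $n=\dim R+\delta=\dim S$ and $e=e(R)$. By (1) we may assume $e(S)>e$. We claim that
\begin{equation}\label{eq:mac}
H_S^{(1)}(j)\ge\sum_{i=0}^{e}\binom{j-i+n}{j-i}\qquad\text{for all }j>e.
\end{equation}
The left side is the Hilbert function of the standard graded algebra $(\gr_\n S)[Z]$, and the right side is written as a $j$-th Macaulay representation. Suppose \eqref{eq:mac} fails for some $j$. Then the $j$-th Macaulay representation of $H_S^{(1)}(j)$ has at most $e$ terms of the form $\binom{i+n}{i}$, and its other terms have the form $\binom{i+n'}{i}$ with $n'<n$. Iterating Macaulay's bound \cite[Theorem 4.2.10]{BH93} gives $H_S^{(1)}(l)\le e\,l^n/n!+O(l^{n-1})$. This contradicts $e(S)>e$.

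The right side of \eqref{eq:mac} is a polynomial in $j$ with leading term $(e+1)j^n/n!$, whereas $H_R^{(\delta+1)}(j)$ has leading term $ej^n/n!$. Both functions depend only on $\delta$ and the Hilbert function of $R$. This proves (2).

(3) For large $j$, the difference $H_S^{(1)}(j)-H_R^{(\delta+1)}(j)$ is a polynomial, and it is nonnegative by (2). So it is constant or has positive leading coefficient. In either case its first difference is eventually nonnegative.
\end{proof}

The proof of Theorem \ref{thm:main} passes to the reduced components of $R$, while the first values of the Hilbert--Samuel function are sensitive to nilpotents. Our method therefore says nothing about those values when $e(S)$ is large, and we have not been able to settle the part of the Lech--Hironaka problem that is left.

\begin{question}\label{q:LH}
Let $R\to S$ be a flat local extension with $e(S)\ge4e(R)$. Does \eqref{eq:LH} hold in the finitely many degrees $j<j_0$?
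\end{question}

\end{document}
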